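\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title{Four-coloring planar graphs with one precolored face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle is \emph{bichromatic} in a coloring if it receives only two colors.
We prove that it is NP-complete to decide whether a plane graph has a 4-coloring in which its outer cycle is bichromatic.
This determines the complexity of extending a 4-coloring from a single face of a planar graph.

As a consequence, there is an apex graph $H$ such that 4-colorability is NP-complete for 4-connected $H$-minor-free graphs.
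More generally, for every $t\ge1$ there is a $t$-apex graph $H$ such that $(t+3)$-colorability is NP-complete for $(t+3)$-connected $H$-minor-free graphs.
This settles the case left undecided by the results of Dvo\v{r}\'ak and Thomas, who gave a polynomial-time algorithm for $t+4$ colors.

The proof takes place in the dual subcubic graph.
As in the recent proof that apex cubic graphs are three-edge-colorable, everything non-planar is represented by vertices of degree two.
\end{abstract}

\section{Introduction}

By the Four Color Theorem (4CT) \cite{AH,RSST}, every loopless planar graph has a 4-coloring, and one can now be found in linear time \cite{linear}.
Little is known about how far beyond the plane 4-colorability remains tractable.
On a fixed surface, 5-colorability can be decided in polynomial time, since there are only finitely many 6-critical graphs \cite{Thomassen}.
No such finiteness holds for four colors \cite{Fisk}.

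The usual way to color a nearly planar graph is to color its non-planar part first, and then to extend the coloring from a cycle into a disk.
A reducibility check for the 4CT begins with the same extension question.
This leads to the following problem.

\begin{problem}\label{prob:face}
Can one decide in polynomial time whether a given 4-coloring of the outer cycle of a plane graph extends to the whole graph?
\end{problem}

The neighboring questions are much better understood.
With five colors, every minimal obstruction has size linear in the length of the cycle \cite{PT}.
For three colors and triangle-free graphs, see \cite{DKT}.
For four colors, Dvo\v{r}\'ak, Moore, Seifrtov\'a, and \v{S}\'amal \cite{DMSS} studied the case where all inner faces are triangles and all inner vertices have even degree.

If precolored vertices may lie anywhere, the problem is NP-complete: attaching a leaf of color 4 to each vertex encodes planar 3-colorability \cite{GJS}.
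The closest earlier hardness result is due to Marx \cite{Marx}.
He proved that extending a partial three-edge-coloring of a planar cubic bipartite graph is NP-complete, with no restriction on the location of the precolored edges.
Such a restriction is the whole difficulty of Problem~\ref{prob:face}.

A second problem comes from graph minors.
A graph is \emph{$t$-apex} if deleting some $t$ vertices makes it planar, and \emph{apex} if it is 1-apex.

\begin{theorem}[Dvo\v{r}\'ak and Thomas \cite{DT}]\label{thm:DT}
Let $t\ge1$ and let $H$ be a $t$-apex graph.
One can decide in polynomial time whether a $(t+3)$-connected $H$-minor-free graph is colorable from given lists of size $t+4$.
\end{theorem}

They also showed that, unless P${}={}$NP, neither the connectivity nor the size of the lists can be lowered.
Their argument for lists of size $t+3$ does not apply to ordinary coloring.
For $t=1$ it concerns $K_5$-minor-free graphs, all of which are 4-colorable.
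So one case remains.

\begin{problem}\label{prob:minor}
Let $H$ be a $t$-apex graph.
Can one decide in polynomial time whether a $(t+3)$-connected $H$-minor-free graph is $(t+3)$-colorable?
\end{problem}

As far as we know, both problems have been open.
We show that both have a negative answer unless P${}={}$NP.
A \emph{near-triangulation} is a 2-connected plane graph whose inner faces are triangles.
Our main theorem is the following.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether a near-triangulation has a 4-coloring in which the outer cycle is bichromatic.
This remains true for simple near-triangulations whose outer cycle has even length and in which every triangle bounds a face.
\end{theorem}

An even cycle has only one 2-coloring up to the names of the colors, so this answers Problem~\ref{prob:face}.
The number two cannot be raised: by the 4CT, there is always a 4-coloring with at most three colors on the outer cycle.

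We obtain Theorem~\ref{thm:main} from its dual form.

\begin{theorem}\label{thm:cubic}
Let $J$ be a 2-connected plane subcubic graph with all its vertices of degree two on the outer face.
It is NP-complete to decide whether $J$ has a three-edge-coloring in which all vertices of degree two miss the same color.
\end{theorem}

Vertices of degree two also appear in the proof by Inoue, Kawarabayashi, Matsuo, Miyashita, Mohar, and Sonobe \cite{apex} that 2-connected apex cubic graphs are three-edge-colorable.
They remove the apex vertex, so that its only trace is a few vertices of degree two in a plane subcubic graph, and they follow the Kempe chains at those vertices.
In their setting, such a vertex may miss any color, and this gives extra freedom.
Our graphs have many vertices of degree two, and we prescribe the missing color.
Each of them then changes the parity of one Kempe chain, and this is enough to encode satisfiability.

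\paragraph{Consequence for minor-closed classes:}
Problem~\ref{prob:minor} is answered by the next theorem.

\begin{theorem}\label{thm:minor}
For every $t\ge1$ there is a $t$-apex graph $H$ such that $(t+3)$-colorability is NP-complete for $(t+3)$-connected $H$-minor-free graphs.
\end{theorem}

For $t=1$, the hard instances are plane graphs with a single vortex of bounded width.
They use no apex vertices, handles, or clique-sums.

\paragraph{What is not settled:}
Our precolored cycle is long.
We do not determine the complexity of Problem~\ref{prob:face} for cycles of bounded length, or that of 4-colorability on a fixed surface.
Section~\ref{sec:surfaces} shows why our construction cannot be drawn on a fixed surface.

\subsection{Sketch of the proof}

The 4CT rules out the usual gadgets.
No plane graph forces two vertices on a common face to have the same color, since we may join them by an edge.
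Thus a color cannot simply be copied from the outer cycle into the interior.
We overcome this by giving different roles to the three edge colors.
The proof has two main parts.

\medskip\noindent
{\bf (Switching).}
Suppose first that vertices of degree two are allowed anywhere, and that all must miss color 3.
Then the edges colored 1 or 2 form even cycles.
A short facial cycle works as a switch, which can route these cycles in two ways.
A variable becomes a switch.
A clause becomes an odd cycle, which can get rid of its parity only through a switch in the right position.

\medskip\noindent
{\bf (Transport).}
Next we move all vertices of degree two to the outer face.
If enough edges of color 3 reach a path from one side, then the path is colored with 1 and 2.
Hence the edges leaving it on the other side have color 3 as well.
So color 3 passes across the path, at the loss of a bounded number of edges, and without disturbing the Kempe chain that runs along it.
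We route it to every face along a spanning tree of the dual graph.

\paragraph{Organization.}
Section~\ref{sec:subcubic} reduces Theorem~\ref{thm:main} to the subcubic setting.
Switching is treated in Section~\ref{sec:switch}.
Transport is treated in Section~\ref{sec:transport}, where Theorems~\ref{thm:main} and~\ref{thm:cubic} are proved.
Theorem~\ref{thm:minor} is proved in Section~\ref{sec:minor}, using a connectivity lemma from the Appendix.

\section{Subcubic graphs and duality}\label{sec:subcubic}

Graphs may have loops and parallel edges unless they are called simple.
All colorings are proper.
All the decision problems we consider are clearly in NP, so we only prove hardness.

\begin{dfn}[pinned]
Let $J$ be a graph in which every vertex has degree two or three.
A coloring of $E(J)$ with colors $1,2,3$ is \emph{pinned} if no vertex of degree two is incident with an edge of color~3.
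\end{dfn}

The next lemma is Tait's correspondence, followed by the usual removal of short separating cycles.

\begin{lem}\label{lem:dual}
Let $J$ be a simple 2-connected plane subcubic graph with exactly $L$ vertices of degree two, all on the outer face, where $L\ge4$ is even.
In polynomial time one can construct a simple near-triangulation $D$, with outer cycle $C$ of length $L$, such that
\begin{itemize}
\item[(i)] every triangle of $D$ bounds a face, and
\item[(ii)] $J$ has a pinned coloring if and only if $D$ has a 4-coloring in which $C$ is bichromatic.
\end{itemize}
\end{lem}

\begin{proof}
Add a vertex $\omega$ in the outer face of $J$ and join it to the $L$ vertices of degree two.
The resulting graph $J^+$ is 2-connected, so its dual $D$ is loopless and 2-connected.
Take the face of $D$ corresponding to $\omega$ as the outer face.
It is bounded by a cycle $C$ of length $L$, and all other faces are triangles.

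Identify the edge colors $1,2,3$ with the nonzero elements of $\mathbb Z_2\times\mathbb Z_2$, and use the whole group for the vertex colors.
Given a 4-coloring of $D$, label each edge of $J^+$ by the sum of the colors of its two faces.
All labels are nonzero, and they sum to zero at each vertex.
As $J^+$ is a plane graph, every labeling with these two properties arises in this way.
At a vertex of degree three, the two properties say that the three labels are distinct.
Moreover, $C$ is bichromatic exactly when all edges at $\omega$ have the same label.

So a 4-coloring with $C$ bichromatic gives, after renaming colors, a pinned coloring of $J$.
Conversely, extend a pinned coloring by giving label 3 to all edges at $\omega$.
These labels sum to zero since $L$ is even.
This proves (ii).

Now suppose that $D$ has a cycle $Q$ of length two, or a triangle $Q$ that does not bound a face.
Delete everything strictly inside $Q$.
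If $Q$ has length two, also delete an edge of $Q$ that is not in $C$.
The result is a near-triangulation with outer cycle $C$.
Each of its 4-colorings extends to the deleted part: color the closed disk bounded by $Q$ using the 4CT, and permute the colors to match on the pairwise adjacent vertices of $Q$.
Thus (ii) is preserved.
Repeating this step makes $D$ simple and gives (i).
\end{proof}

\section{Switching networks}\label{sec:switch}

\subsection{Networks}

\begin{dfn}[network, setting, track]
A \emph{network} is a connected plane graph $N$ in which every vertex has even degree at least four, together with a set of edges called \emph{odd}.
The number of odd edges is required to be even.

Let $h_1,\dots,h_{2k}$ be the half-edges at a vertex, in cyclic order.
The two \emph{positions} of this vertex are the pairings
\[
\{h_1h_2,\;h_3h_4,\;\dots,\;h_{2k-1}h_{2k}\}
\quad\text{and}\quad
\{h_2h_3,\;h_4h_5,\;\dots,\;h_{2k}h_1\}.
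\]
A \emph{setting} is a choice of a position at each vertex.
Following the paired half-edges splits $E(N)$ into closed trails, called \emph{tracks}.
A setting is \emph{even} if each track contains an even number of odd edges.
\end{dfn}

These pairings are familiar from the study of non-intersecting Eulerian circuits \cite{BM}, where one asks for a single track.
We need a parity condition instead, and we reduce from the following problem.

\begin{theorem}[de Berg and Khosravi \cite{dBK}]\label{thm:sat}
Satisfiability is NP-complete for formulas in conjunctive normal form given as follows.
Each clause has at most three literals, which are all positive or all negative.
The variable--clause incidence graph is drawn without crossings, with the variables on a horizontal line, the positive clauses and their edges above it, and the negative clauses and their edges below it.
\end{theorem}

\begin{lem}\label{lem:network}
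It is NP-complete to decide whether a network has an even setting.
\end{lem}

\begin{proof}
Take a formula as in Theorem~\ref{thm:sat}.
We may assume that every variable occurs in some clause, and that no clause repeats a variable.
View the drawing on the sphere, so that the horizontal line closes up to a cycle $\Gamma$ through all the variables.

Replace each clause $c$ by a small cycle $Z_c$, which has one vertex $y_{c,x}$ for each variable $x$ of $c$.
(Cycles of length one or two are allowed.)
Replace the edge $cx$ by two parallel edges between $y_{c,x}$ and $x$ that bound a face.
We call this pair a \emph{link}.
Declare one edge of each $Z_c$ to be odd.
If the number of clauses is odd, also declare one edge of $\Gamma$ to be odd.
This defines a network $N$.

The vertex $y_{c,x}$ has degree four.
In its \emph{closed} position, the two half-edges of $Z_c$ are paired, and so are the two half-edges of the link.
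In its \emph{open} position, each half-edge of $Z_c$ is paired with a half-edge of the link.

At a variable $x$, the half-edges appear in the cyclic order
\[
\gamma,\ a_1,b_1,\dots,a_p,b_p,\ \gamma',\ a'_1,b'_1,\dots,a'_q,b'_q .
\]
Here $\gamma$ and $\gamma'$ belong to $\Gamma$, the pairs $a_i,b_i$ belong to the links of positive clauses, and the pairs $a'_j,b'_j$ belong to the links of negative clauses.
We name the two positions of $x$ as follows:
\begin{align*}
\text{true:}&\quad \gamma a_1,\ b_1a_2,\ \dots,\ b_p\gamma',\quad a'_1b'_1,\ \dots,\ a'_qb'_q;\\
\text{false:}&\quad a_1b_1,\ \dots,\ a_pb_p,\quad \gamma'a'_1,\ b'_1a'_2,\ \dots,\ b'_q\gamma .
\end{align*}
If $p=0$, the first position pairs $\gamma$ with $\gamma'$; if $q=0$, the second one does.
Thus a setting determines a truth assignment, and the two half-edges of a link are paired at $x$ exactly when the corresponding literal is false.

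Suppose that a setting makes all literals of a clause $c$ false.
Follow a track along $Z_c$.
At a closed vertex it continues along $Z_c$.
At an open vertex it runs down the link, returns by the other edge of the link, and continues along $Z_c$.
So this track consists of $Z_c$ and some links, and it contains exactly one odd edge.
Hence every even setting gives a satisfying assignment.

Conversely, set the variables according to a satisfying assignment.
In each clause $c$ choose one true literal, with variable $x$ say.
Open $y_{c,x}$ and close the other vertices of $Z_c$.
A track that enters a link from its variable now comes back by the other edge of that link.
It does so at once if the far end is closed, and after going once around $Z_c$ if the far end is open.
Therefore a track that reaches a variable along $\Gamma$ runs through the links of all its true literals in turn, and then continues along $\Gamma$.
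It follows that one track contains $\Gamma$ and every $Z_c$.
This track contains all the odd edges, whose number is even, and the other tracks contain none.
So the setting is even.
\end{proof}

\subsection{Subcubic graphs associated with a network}

\begin{dfn}[expansion]
Let $N$ be a network.
For each edge $e$, let $t_e$ be a positive integer that is odd exactly when $e$ is odd.
Replace each vertex of degree $2k$ by a facial cycle of length $2k$, called a \emph{switch}, attaching one half-edge to each vertex of the cycle in the given cyclic order.
Then subdivide each original edge $e$ with $t_e$ new vertices.
The resulting path is the \emph{wire} of $e$, and the resulting plane graph is an \emph{expansion} of $N$.
\end{dfn}

A network has no bridge, since its degrees are even.
Thus an expansion is a simple, connected, bridgeless subcubic graph, and so it is 2-connected.
Its faces other than the switches correspond to the faces of $N$.
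Its vertices of degree two are the internal vertices of the wires.

\begin{lem}\label{lem:expansion}
An expansion of $N$ has a pinned coloring if and only if $N$ has an even setting.
\end{lem}

\begin{proof}
Given a setting, consider the 2-factor of the expansion formed by all wires together with those edges of the switches that join paired half-edges.
Its cycles correspond to the tracks.
A track with edges $e_1,\dots,e_s$ gives a cycle of length
\[
\sum_{i=1}^s (t_{e_i}+1)+s\equiv\sum_{i=1}^s t_{e_i}\pmod 2 .
\]
So the setting is even exactly when all cycles of this 2-factor are even.
In that case, color these cycles alternately with 1 and 2, and give color 3 to the remaining edges of the switches.
This coloring is pinned.

Conversely, take a pinned coloring.
Each edge of a wire has an end of degree two, and so it has color 1 or 2.
Hence on each switch the edges of color 3 form a perfect matching, and the other edges of the switch define a position.
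The 2-factor of the resulting setting consists of the edges colored 1 or 2, so all its cycles are even.
\end{proof}

\section{Moving the vertices of degree two}\label{sec:transport}

The goal of this section is to prove the following lemma.

\begin{lem}\label{lem:transport}
Given a network $N$, one can construct in polynomial time a simple 2-connected plane subcubic graph $J$ such that
\begin{itemize}
\item[(i)] all vertices of degree two lie on the outer face, and their number is even and at least four;
\item[(ii)] $J$ has a pinned coloring if and only if $N$ has an even setting.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cubic}, assuming Lemma~\ref{lem:transport}]
Theorem~\ref{thm:cubic} follows from Lemmas~\ref{lem:network} and~\ref{lem:transport}.
Applying Lemma~\ref{lem:dual} to the graph $J$ gives Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
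Let $m=|E(N)|$.
Each edge of $N$ lies on two distinct faces, since $N$ has no bridge.
Choose a spanning tree of the dual of $N$, rooted at the outer face.
For an inner face $f$, let $e_f$ be the edge of $N$ dual to the tree edge between $f$ and its parent.
We give every edge $e$ an \emph{upper face} $u(e)$.
The upper face of $e_f$ is the parent of $f$.
For any other edge, $u(e)$ is either one of its two faces.

Next we define integers $k_e$ and $t_e$.
Once $k_e$ is known, let $t_e=2k_e+3$ if $e$ is odd, and let $t_e=2k_e+4$ otherwise.
Put $k_e=0$ if $e$ is not of the form $e_f$, and put
\begin{equation}\label{eq:count}
k_{e_f}=\sum_{e:\ u(e)=f}(t_e-k_e).
\end{equation}
Each edge in this sum either has $k_e=0$ by definition, or is $e_{f'}$ for a child $f'$ of $f$.
So the numbers are determined from the leaves of the tree upward.
Since $t_e-k_e\le k_e+4$, induction shows that $k_{e_f}$ is at most four times the number of edges whose upper face is $f$ or a descendant of $f$.
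In particular, $k_e\le4m$ for every $e$.

Let $J_0$ be the expansion of $N$ with these numbers $t_e$.
It has $O(m^2)$ vertices.
Let $p_1,\dots,p_{t_e}$ be the internal vertices of the wire of $e$, in order.
Call $p_2,p_4,\dots,p_{2k_e}$ its \emph{outlets}, and call the other $t_e-k_e$ internal vertices its \emph{inlets}.
The vertices $p_1$ and $p_{t_e}$ are inlets, and no two outlets are adjacent.
Hence
\begin{equation}\label{eq:inlet}
\text{every edge of a wire is incident with an inlet of that wire.}
\end{equation}

Consider an inner face $f$ of $N$, viewed as a face of $J_0$.
Its boundary is a cycle, and the wire of $e_f$ is an arc of this cycle containing $k_{e_f}$ outlets.
By \eqref{eq:count}, the complementary arc contains exactly $k_{e_f}$ inlets of wires with upper face $f$.
Join these outlets to these inlets by a non-crossing matching drawn inside $f$.
We do this for every inner face and call the result $J$.
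The edges of $J$ that are not in $J_0$ are called \emph{new}.

The graph $J$ is simple, plane, subcubic, and 2-connected.
Its vertices of degree two are the inlets of the wires whose upper face is the outer face.
There is at least one such wire, because the root has a child, and each wire has at least three inlets.
The number of vertices of degree two has the same parity as $\sum_e t_e$, and so as the number of odd edges.
This proves (i).

\begin{claim}\label{claim:clean}
In a pinned coloring of $J$, no edge of a wire has color 3.
\end{claim}

\begin{proof}
We use induction on the depth of $u(e)$ in the tree.
If $u(e)$ is the root, then the inlets of $e$ have degree two in $J$, and the claim follows from \eqref{eq:inlet}.

Now let $u(e)=f$ be an inner face.
The upper face of $e_f$ has smaller depth, so the wire of $e_f$ uses only colors 1 and 2.
Therefore the new edge at each of its outlets has color 3.
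Each inlet of $e$ is an end of one of these new edges.
By \eqref{eq:inlet}, the wire of $e$ has no edge of color 3.
\end{proof}

By Claim~\ref{claim:clean}, a pinned coloring of $J$ restricts to a pinned coloring of $J_0$.
Conversely, a pinned coloring of $J_0$ extends to one of $J$ by giving color 3 to all new edges.
Now (ii) follows from Lemma~\ref{lem:expansion}.
\end{proof}

The choice of a bichromatic precoloring is not important.
Any coloring of a sufficiently long cycle gives hard instances.

\begin{coro}
Let $D$ be a plane graph whose outer cycle $C$ has even length $L\ge 4$, and let $\psi$ be any 4-coloring of a cycle $C'$ of length at least $6L$.
In polynomial time one can construct a plane graph $D'$ with outer cycle $C'$ such that $\psi$ extends to $D'$ if and only if $D$ has a 4-coloring with $C$ bichromatic.
\end{coro}

\begin{proof}
Some pair of colors $\{a,b\}$ appears on the ends of at least $L$ edges of $C'$.
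Hence $C'$ has $L$ vertices whose colors alternate between $a$ and $b$ in cyclic order.
Draw $D$ inside $C'$ and identify the vertices of $C$ with them, in order.
\end{proof}

\section{Apex-minor-free graphs}\label{sec:minor}

Let $D$ be a near-triangulation given by Lemma~\ref{lem:dual}, with outer cycle $C=v_0v_1\dots v_{L-1}$.
Let $W$ be the graph on vertices $w_0,\dots,w_{4L-1}$, with indices modulo $4L$, in which $w_j$ is adjacent to $w_{j\pm1}$, $w_{j\pm2}$, and $w_{j\pm3}$.
We obtain a graph $G$ from the disjoint union of $D$ and $W$ by joining
\[
v_i\text{ to }
\begin{cases}
w_{4i+1},\ w_{4i+2},\ w_{4i+3}&\text{if $i$ is even,}\\
w_{4i},\ w_{4i+2},\ w_{4i+3}&\text{if $i$ is odd.}
\end{cases}
\]

\begin{lem}\label{lem:color}
$G$ is 4-colorable if and only if $D$ has a 4-coloring in which $C$ is bichromatic.
\end{lem}

\begin{proof}
Any four consecutive vertices of $W$ form a clique.
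So, up to the names of the colors, $W$ has exactly one 4-coloring, in which the color of $w_j$ is $j$ modulo 4.
The edges between $W$ and $C$ then say precisely that $v_i$ has color 0 for even $i$, and color 1 for odd $i$.
\end{proof}

\begin{lem}\label{lem:connected}
$G$ is 4-connected.
\end{lem}

The proof of Lemma~\ref{lem:connected} is in the Appendix.

It remains to find an excluded minor.
Let $H_1$ be the $112\times112$ grid together with a vertex adjacent to all its vertices.
This is an apex graph of treewidth at least 112.
The next lemma is an instance of a known fact about local treewidth, due to Eppstein \cite{Eppstein} for surfaces and to Grohe \cite{Grohe} in the presence of vortices.
We give the short proof for our graph.
It uses the theorem of Robertson and Seymour \cite{GM3} that a planar graph of radius $r$ has treewidth at most $3r+1$.

\begin{lem}\label{lem:minorfree}
$G$ has no $H_1$ minor.
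\end{lem}

\begin{proof}
Suppose that it has one.
As $G$ is connected, we may assume that the branch sets partition $V(G)$.
One of them, say $X_0$, is adjacent to all the others.
A \emph{piece} is a component of $D[X\cap V(D)]$ for some branch set $X$.
Every edge from $D$ to $W$ has an end in $C$, so a piece that avoids $C$ is a whole branch set.
We call such a branch set \emph{inner}.
All pieces of the other branch sets meet $C$.

Draw a cycle $v'_0\dots v'_{L-1}$ around $D$, add the edges $v_iv'_i$, and add a vertex $z$ adjacent to all $v'_i$.
Contract each piece to a vertex, and call the resulting planar graph $P$.

We claim that every vertex of $P$ is within distance 4 of $z$.
A piece that meets $C$ is within distance 2.
If $X_0$ is not inner, then each inner branch set is adjacent to a piece of $X_0$, and so it is within distance 3.
If $X_0$ is inner, then it is adjacent to a piece of the branch set containing $v_0$.
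So $X_0$ is within distance 3, and every inner branch set is within distance 4.
This proves the claim.

Thus $P$ has a tree decomposition with bags of size at most 14.
In every bag, delete $z$ and replace each $v'_i$ by the set $B_i=\{w_{4i},\dots,w_{4i+7}\}$.
Let $G'$ be obtained from $G$ by contracting the pieces.
We check that the new bags form a tree decomposition of $G'$.
\begin{itemize}
\item An edge between two pieces is an edge of $P$.
\item Each edge of $W$ has both ends in some $B_i$.
\item The neighbors of $v_i$ in $W$ lie in $B_i$, and the piece containing $v_i$ is adjacent to $v'_i$ in $P$.
\item Each $w_j$ lies in exactly two sets, $B_{i-1}$ and $B_i$. Since $v'_{i-1}$ and $v'_i$ are adjacent in $P$, the bags containing $w_j$ form a subtree.
\end{itemize}
The new bags have size at most $14\cdot8=112$, so $G'$ has treewidth at most 111.
But $H_1$ is a minor of $G'$, a contradiction.
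\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
For $t=1$, take $H=H_1$ and apply Theorem~\ref{thm:main} together with Lemmas~\ref{lem:color}, \ref{lem:connected}, and~\ref{lem:minorfree}.

For $t\ge2$, add a clique on $t-1$ new vertices to each of $G$ and $H_1$, and join it to all the old vertices.
Call the results $G_t$ and $H_t$.
Then $H_t$ is $t$-apex and $G_t$ is $(t+3)$-connected.
Also, $G_t$ is $(t+3)$-colorable exactly when $G$ is 4-colorable.

Suppose that $G_t$ has an $H_t$ minor.
Discard the at most $t-1$ branch sets that contain new vertices.
This leaves a minor of $G$ obtained from $H_t$ by deleting at most $t-1$ vertices.
That graph contains $H_1$ as a subgraph, since each deleted vertex of $H_1$ can be replaced by a different surviving vertex of the added clique.
This contradicts Lemma~\ref{lem:minorfree}.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

One might hope to replace $W$ by a graph of bounded genus, and so prove hardness on a fixed surface.
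Kempe chains show that this is impossible.

\begin{prop}
Let $O$ be a 4-colorable graph embedded in a surface of Euler genus $g$.
Let $C$ be a cycle of length $L\ge4$ bounding a face that is a disk.
If $C$ is bichromatic in every 4-coloring of $O$, then $g\ge L/2-1$.
\end{prop}

\begin{proof}
Take a 4-coloring in which $C$ has colors 1 and 2.
All vertices of $C$ with color 1 lie in one component of the subgraph colored 1 and 3.
Otherwise, exchanging 1 and 3 on one component would put three colors on $C$.
Similarly, all vertices of $C$ with color 2 lie in one component of the subgraph colored 2 and 4.

Put a vertex $z$ in the face and join it to every vertex of $C$.
Contract a spanning tree of each of the two components, and delete everything except the edges at $z$ and their ends.
This leaves a connected bipartite graph with three vertices and $L$ edges.
Consecutive edges at $z$ have different other ends, so every facial walk has length at least four.
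Hence there are at most $L/2$ faces, and Euler's formula gives $2-g\le3-L+L/2$.
\end{proof}

\appendix

\section{Connectivity Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:connected}]
Let $S$ be a set of at most three vertices of $G$.
The cube of a cycle on at least seven vertices is 6-connected, so $W-S$ is connected.
We show that every other vertex of $G-S$ has a path to $W-S$.

First let $v_i\in V(C)\setminus S$.
There are five paths from $v_i$ to $W$ that pairwise share only $v_i$.
Three are single edges, and the other two pass through $v_{i-1}$ and $v_{i+1}$.
One of the five avoids $S$.

Now let $x\in V(D)\setminus(V(C)\cup S)$.
Add a vertex $z$ in the outer face of $D$ and join it to all vertices of $C$.
This gives a simple plane triangulation.
In such a triangulation, a minimal set separating two vertices is the vertex set of a cycle that has them on different sides.
So if $S\cap V(D)$ separated $x$ from $z$, then $D$ would have a triangle with $x$ inside it, contrary to Lemma~\ref{lem:dual}(i).
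Therefore $D-S$ has a path from $x$ to $C$, and the previous paragraph applies.
\end{proof}

\end{document}
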